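\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def \co {\mathcal{O}}
\def \cA {\mathcal{A}}
\def \cB {\mathcal{B}}
\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \hh {\hat{h}}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title{Undecidability of One-Parameter Families of Unit Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether an equation $f_1(t)2^{x_1}+\cdots+f_n(t)2^{x_n}=0$, with $f_1,\ldots,f_n$ univariate integer polynomials, has a solution in integers. More generally, for any finite set $S$ of places of $\Q$ containing $\infty$ and a prime, one-parameter families of $S$-unit equations with an integer parameter encode every recursively enumerable set. The proof combines primitive prime divisors with the subspace theorem.
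\end{abstract}

\section{Introduction}
Many Diophantine problems reduce to an $S$-unit equation
\begin{equation}
\label{const}
a_1u_1+\cdots+a_nu_n=0 \quad \text{ in } u_1,\ldots,u_n\in \co_{k,S}^*.
\end{equation}
Here $k$ is a number field, the $a_i$ lie in $k^*$, and $\co_{k,S}$ is the ring of $S$-integers for a finite set of places $S$ that includes the archimedean ones. Its solutions are described by the following result \cite{Ev,PS}.
\begin{theorem}[Evertse, van der Poorten and Schlickewei]
\label{EPS}
Up to a common factor, \eqref{const} has only finitely many solutions in which no proper subsum vanishes.
\end{theorem}

Levin \cite{Le} asked what happens when the coefficients move with a parameter. This leads to the one-parameter family
\begin{equation}
\label{family}
f_1(t)u_1+\cdots+f_n(t)u_n=0 \quad \text{ in } t\in \co_{k,S},\enspace u_1,\ldots,u_n\in \co_{k,S}^*,
\end{equation}
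where $f_1,\ldots,f_n\in k[T]$. For $n=3$ and nonconstant coefficients with $\deg f_1+\deg f_2=\deg f_3$, he determined all but finitely many solutions, and he pointed out that his method is ineffective.

The subject has since developed in three ways. Other degrees were treated for $n=3$ by Corvaja and Zannier \cite{CZ06,CZ10} and by Huang, Levin, and Xiao \cite{HLX}. Wang and Xiao \cite{WX} allowed any number of terms, when the degrees of the $f_i$ are close to one another. Finally, a proof of Vojta's conjecture, which governs all results of this kind, has been announced \cite{OAI}; we make no use of it. The conclusion in each case is that the solutions lie in a proper Zariski-closed subset. For $n=3$ this subset has dimension at most one, and Siegel's theorem applies to it. For larger $n$, the problem of describing the solutions, or even of deciding whether there are any, remains.

We show that this problem cannot be solved, even over $\Q$ and with a single prime.
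\begin{theorem}
\label{two}
There exist $n$ and $d$ such that no algorithm decides, given $f_1,\ldots,f_n\in\Z[T]$ of degree at most $d$, whether
\begin{equation*}
f_1(t)2^{x_1}+\cdots+f_n(t)2^{x_n}=0
\end{equation*}
has a solution in integers $t,x_1,\ldots,x_n$.
\end{theorem}
There is one equation here, each exponent occurs once, and $t$ is the only unknown that occurs polynomially. The number of parameters is the least possible, since without $t$ the problem is decidable (see \cite{Se} for much more).

Theorem \ref{two} is a special case of our main result. Write $\N=\{0,1,2,\ldots\}$ and $\Z_S=\co_{\Q,S}$. Call a solution of \eqref{family} \emph{isolated} if $u_1f_1(T)+\cdots+u_nf_n(T)$ is not the zero polynomial. The other solutions are those in which $t$ plays no role.
\begin{theorem}
\label{main}
Let $S$ be a finite set of places of $\Q$ containing $\infty$ and a prime $p$, and let $E\subset\N$ be recursively enumerable. There exist $n$ and polynomials $g_i,g_i'\in\Z[T]$, $1\leq i\leq n$, such that for every $c\in\N$ the equation \eqref{family} with $f_i=g_i+p^cg_i'$ has the following properties.
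\begin{enumerate}
\item If $c\in E$, then for infinitely many $t\in\Z$ there is an isolated solution with $u_1,\ldots,u_n\in\{1,p,p^2,\ldots\}$.
\item If $c\notin E$, then no solution with $t\in\Z[1/p]$ and $u_1,\ldots,u_n\in\Z_S^*$ is isolated, and no such solution has all $u_i>0$.
\end{enumerate}
\end{theorem}
It follows that no effective criterion decides whether finitely many members of a family are solvable, and that no computable function bounds the smallest solution (Corollary \ref{cor}). Thus no effective improvement in Diophantine approximation can lead to a general solution of \eqref{family}.

The closest earlier undecidability result that we know is due to Dong \cite{Do}. It concerns systems of linear equations over $\Z[X^{\pm1}]$ in which some unknowns are powers of $X$. His proof differentiates at $X=1$, an operation that is lost when $X$ is replaced by a number.

Our proof has three steps. In Section \ref{secdiv} we encode $E$ by the divisibility of two polynomials evaluated at powers of $p$. The idea comes from a well-known competition problem: $2^a-1$ divides a number of the form $m^2+9$ exactly when $a$ is a power of $2$. The second step forces multiplicative relations among units that are a priori independent. The third replaces a system of one-parameter unit equations by a single one (Theorem \ref{sep}). The tools for the last two steps are developed in Sections \ref{secsparse} and \ref{secsums}, and the families are constructed in Section \ref{secproof}.

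\section{Sparse Laurent Polynomials}
\label{secsparse}
In this section $K$ is a field of characteristic zero and $R=K[z_1^{\pm1},\ldots,z_r^{\pm1}]$. Given finitely many monomials, a suitable substitution $z_i\mapsto z^{n_i}$ sends them to distinct powers of $z$. This reduces both lemmas below to the case where $r=1$ and $K$ is algebraically closed. The first lemma is classical and goes back to Haj\'os.
\begin{lemma}
\label{hajos}
Let $U\in R$ have at least two terms. Then a nonzero multiple of $U^N$ has more than $N$ terms. Consequently, if $A_0,\ldots,A_m\in R$ have at most $N$ terms each and $\sum_j U^{jN}A_j=0$, then all $A_j$ vanish.
\end{lemma}
\begin{proof}
For $r=1$, the polynomial $U$ has a root $\gamma\neq0$. If $\sum_{i=1}^N a_iz^{e_i}$, with distinct $e_i$, vanishes to order at least $N$ at $\gamma$, then $\sum_i a_i\gamma^{e_i}e_i^j=0$ for $0\leq j<N$. By the Vandermonde determinant, all $a_i$ are zero. For the last assertion, note that the first nonzero $A_j$ would be a multiple of $U^N$.
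\end{proof}

We also need the $n$-term $abc$ theorem for rational functions \cite{BM,Vo}.
\begin{theorem}[Brownawell and Masser, Voloch]
\label{BM}
Let $K$ be algebraically closed. Suppose that $\phi_1,\ldots,\phi_n\in K(z)^*$ have sum zero and that no proper subsum vanishes. If all their zeros and poles lie in a set $Z\subset\mathbb{P}^1(K)$, then $\deg(\phi_i/\phi_j)\leq\binom{n-1}{2}\#Z$ for all $i,j$.
\end{theorem}

Put $G_j(T)=T^3-(4j-2)$ for $j\geq1$. These polynomials are pairwise coprime, and each has three distinct roots, none of them rational.
\begin{lemma}
\label{ff}
Let $m,N\geq1$ and $D>4m^2N^2(3m+4)$, and put $H_j=\prod_{i\neq j}G_i^D$, where $i,j\in\{1,\ldots,m\}$. Let $\tau\in(\Frac R)\setminus K$, and let $A_j,B_j\in R$ have at most $N$ terms each. If
\begin{equation*}
\sum_{j=1}^m H_j(\tau)(\tau A_j-B_j)=0,
\end{equation*}
then $\tau A_j=B_j$ for every $j$.
\end{lemma}
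\begin{proof}
Write $\tau=U/V$ and use a substitution that separates the monomials of $U$, $V$, and the $UA_j-VB_j$. We may then assume that $r=1$, that $K$ is algebraically closed, and that $\tau$ has degree $d\geq1$.

Divide the equation by $\prod_iG_i(\tau)^D$. This gives a vanishing sum of at most $2mN$ functions
\begin{equation*}
az^e\tau^{\epsilon}G_j(\tau)^{-D},\qquad a\in K^*,\enspace e\in\Z,\enspace \epsilon\in\{0,1\}.
\end{equation*}
Their zeros and poles lie in a set of at most $(3m+2)d+2\leq(3m+4)d$ points. Split the sum into minimal vanishing subsums.

Suppose that one subsum contains two terms with indices $i\neq j$. Choose a root $\gamma$ of $G_j$ different from $\tau(0)$ and $\tau(\infty)$. Then $\tau-\gamma$ has $d$ zeros in $K^*$, counted with multiplicity, and at these zeros $z$, $\tau$, and $G_i(\tau)$ are finite and nonzero. So the quotient of the two terms has degree at least $Dd$. Theorem \ref{BM} bounds this degree by $4m^2N^2(3m+4)d$, a contradiction. Hence each subsum involves only one index $j$, and the lemma follows.
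\end{proof}

\section{A Divisibility Problem for Powers of a Prime}
\label{secdiv}
Fix $S$, $p$, and $E$ as in Theorem \ref{main}. Choose a prime $q\geq5$ larger than every prime in $S$, and put
\begin{equation*}
\Phi(Y)=1+Y+\cdots+Y^{q-1},\qquad B=p^{2q^3}.
\end{equation*}
For a prime $\lambda\neq q$, the roots of $\Phi$ modulo $\lambda$ are the residues of order $q$. No value of $\Phi$ at an integer is divisible by $q^2$.

We use two standard theorems. Zsigmondy's theorem \cite{Zs} states that for integers $\beta\geq2$ and $n\geq3$ with $(\beta,n)\neq(2,6)$, there is a prime modulo which $\beta$ has order exactly $n$. Such a prime exceeds $n$. The theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Ma} gives an integer polynomial $\Pi$ such that $c\in E$ if and only if $\Pi(c,y_1,\ldots,y_l)=0$ is solvable in $\N$.

We begin by expressing membership in $E$ through divisibility. Denef \cite{De} showed that addition and divisibility up to powers of $p$ suffice for undecidability. We need a variant in which the second relation is known only approximately.
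\begin{definition}
A \emph{system} in the unknowns $x_0,\ldots,x_r$ consists of finitely many linear equations over $\Z$, not necessarily homogeneous, and finitely many conditions $a\mid a'$ and $a\mid_*a'$. In each condition $a=qx_i+\epsilon$, for a constant $0<\epsilon<q$, and $a'=x_j$.

A \emph{strong solution} is a solution in $\N$ when $a\mid_*a'$ is read as ``$a$ divides $p^ka'$ for some $k\in\N$''. A \emph{weak solution} is a solution in $\Z$ when $a\mid_*a'$ is read as ``every prime greater than $B$ that divides $a$ also divides $a'$''.
\end{definition}
\begin{lemma}
\label{system}
There is a system, with exactly three conditions of the form $a\mid_*a'$, such that the following holds for $c\in\N$. If $c\in E$, there are infinitely many strong solutions with $x_0=c$. If $c\notin E$, there is no weak solution with $x_0=c$.
\end{lemma}
\begin{proof}
In $\Pi=0$, write each $y_i$ as a sum of four squares, move the negative terms to the other side, and name all intermediate results. Using $2uv+u^2+v^2=(u+v)^2$, we obtain finitely many linear equations and equations $e_j=e_i^2$, in unknowns $e_0,\ldots,e_m$. With $e_0=c$, they are solvable in $\N$ if $c\in E$ and unsolvable in $\Z$ if $c\notin E$.

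Let $W$ be the product of $p^3-1$ and all primes $\ell\leq B$ other than $p$. Keep the linear equations, and introduce unknowns $x,y$ subject to
\begin{gather}
x\equiv p \pmod W,\qquad y\equiv p^2 \pmod W,\qquad x\equiv0 \pmod{p^{B+1}},\label{c1}\\
x\mid_*1,\qquad y\mid_*1,\qquad (y-x)\mid_*(x-1),\qquad (x-1)\mid(y-x),\label{c2}\\
(pqe_i+1)\mid(x-p),\qquad (2pqe_i+1)\mid(x-p)\qquad(0\leq i\leq m).\label{c3}
\end{gather}
Replace each equation $e_j=e_i^2$ by
\begin{equation}
\label{c4}
(x-qe_i)\mid(y-q^2e_j).
\end{equation}
Since $q\mid W$ and $q>p$, the congruences \eqref{c1} give each divisor in \eqref{c2}--\eqref{c4} a fixed nonzero residue modulo $q$. So with further unknowns and linear equations, all this becomes a system with $x_0=e_0$.

Consider a weak solution. By \eqref{c1} and \eqref{c2}, neither $x$ nor $y$ has a prime factor other than $p$. Since $-1$ is not a power of $p$ modulo $p^3-1$, we have $x=p^k$ and $y=p^l$, with $k>B$. The last condition of \eqref{c2} gives $k\mid l$, and \eqref{c1} gives $l\neq0,k$. Thus $l-k\geq k>B$. A prime modulo which $p$ has order $l-k$ exceeds $B$ and divides $y-x$, so it divides $x-1$. Hence $l-k$ divides $k$, and $y=x^2$.

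Let $M=\max|e_i|$. If $M=0$, the equations $e_j=e_i^2$ hold. If $M\geq1$, then since the two divisors in \eqref{c3} are coprime,
\begin{equation*}
x>x-p\geq(pqM-1)(2pqM-1)\geq3q^2M^2.
\end{equation*}
Therefore $x-qe_i>2q^2M^2\geq q^2|e_i^2-e_j|$. But \eqref{c4} and $y=x^2$ show that $x-qe_i$ divides $q^2(e_i^2-e_j)$. So again $e_j=e_i^2$, and $c\in E$.

Conversely, let $c\in E$ and take a solution $e_0,\ldots,e_m\in\N$. For infinitely many $k$ we have $p^{k-1}\equiv1$ modulo $W\prod_i(pqe_i+1)(2pqe_i+1)$. For each large such $k$, the values $x=p^k$ and $y=x^2$ give a strong solution.
\end{proof}

We next express the two kinds of condition in terms of powers $\beta^a$ and $\beta^{a'}$. Let $\beta>1$ be a power of $p^2$, and let $\Psi$ be the cyclotomic polynomial of order $\beta^2$. For integers $a,a',z$ put
\begin{equation*}
F=\frac{\beta^{qa'}-1}{\Phi(\beta^a)},\qquad
F_*=\frac{q\,\Psi(\omega)\,(\beta^{q\beta^2a'}-1)}{\Phi(\beta^a)},\qquad\text{where }\ \omega=\frac{\beta^z-1}{\Phi(\beta^a)}.
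\end{equation*}
\begin{lemma}
\label{fractions}
Suppose that $q\nmid a$.
\begin{enumerate}
\item If $a>0$, $a'\geq0$, and $a\mid a'$, then $F\in\Z$.
\item If $F$ is integral at every prime greater than $q$, then $a\mid a'$.
\item If $a>0$, $a'\geq0$, and $a\mid p^ka'$ for some $k$, then $F_*\in\Z$ for some $z\in\N$.
\item If $\beta^q\leq B$ and $F_*$ is integral at every prime greater than $q$, then every prime $\ell>B$ dividing $a$ divides $a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\Phi(\beta^a)$ divides $\beta^{qa}-1$. For (b), take a prime $\lambda$ modulo which $\beta$ has order $q|a|$. Then $\lambda>q$ and $\lambda$ divides $\Phi(\beta^a)$. So $\lambda$ divides $\beta^{qa'}-1$, which means that $a\mid a'$.

For (c), write $M=\Phi(\beta^a)=q^\delta M_1M_2$. Here $\delta\leq1$, $q\nmid M_1M_2$, the primes dividing $M_1$ are congruent to $1$ modulo $\beta^2$, and those dividing $M_2$ are not. Let $\lambda^e$ be a prime power dividing $M_2$. The order of $\beta$ modulo $\lambda^e$ divides both $qa$ and $\lambda^{e-1}(\lambda-1)$. So its part prime to $p$ divides $qa'$, and its $p$-part divides $\beta^2$. Hence $M_2$ divides $\beta^{q\beta^2a'}-1$.

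By Hensel's lemma and the Chinese remainder theorem, $\Psi$ has a root modulo $M_1$. Take $z=qaw$ with $w\in\N$. Since $\beta^{qa}=1+(\beta^a-1)M$, the number $\omega$ is an integer and
\begin{equation*}
\omega\equiv w(\beta^a-1)\pmod M.
\end{equation*}
As $\beta^a-1$ is prime to $M_1$, we can choose $w$ so that $M_1$ divides $\Psi(\omega)$. Then $F_*\in\Z$.

For (d), consider $C=\Phi(\beta^\ell)/\Phi(\beta)$. This positive integer is the value at $\beta$ of the cyclotomic polynomial of order $q\ell$. Modulo $\beta^2$ we have $\Phi(\beta^\ell)\equiv1$ and $\Phi(\beta)\equiv1+\beta$, so $C\not\equiv1$. Therefore $C$ has a prime factor $\lambda\not\equiv1\pmod{\beta^2}$, and clearly $\lambda\neq p$.

The order of $\beta$ modulo $\lambda$ is $q\ell$ divided by a power of $\lambda$. If $\lambda=\ell$, then $\ell$ divides $\beta^q-1<B$. If $\lambda=q$, then the order is $\ell>q$. Both are impossible, so the order is $q\ell$. It follows that $\lambda>q$ and that $\lambda$ divides $\Phi(\beta^a)$. The monic polynomial $\Psi$ has no root modulo $\lambda$, so $|\Psi(\omega)|_\lambda\geq1$ for every rational $\omega$. Hence $\lambda$ divides $\beta^{q\beta^2a'}-1$, and $\ell\mid a'$.
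\end{proof}

The conditions of Lemma \ref{system} can now be merged into one.
\begin{theorem}
\label{div}
There exist $P,Q\in\Z[X_0,\ldots,X_r]$ and a finite set $\mathcal{C}\subset\Z[X_0,\ldots,X_r]$ such that $P$ has nonnegative coefficients and no real zero, and the following holds for every $c\in\N$. Let $V_c$ be the set of common zeros of $\mathcal{C}$ with $X_0=p^c$.
\begin{enumerate}
\item If $c\in E$, then $Q(X)/P(X)\in\Z$ for infinitely many $X\in V_c$ with coordinates in $\{1,p,p^2,\ldots\}$.
\item Suppose that $X\in V_c$ has coordinates in $\Z_S^*\cup\{0\}$, and that
\begin{equation}
\label{integral}
\frac{Q(X)}{P(X)}+b_0X_0+\cdots+b_rX_r\in\Z[1/p]
\end{equation}
for some integers $b_0,\ldots,b_r$. Then $c\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Number the conditions of the system in Lemma \ref{system} by $j=0,1,2,\ldots$, with the three conditions $a\mid_*a'$ first. Attach to the $j$th condition the fraction $F$ or $F_*$, according to its kind, with $\beta=p^{2q^j}$. Each $F_*$ receives a new unknown $z$, which we include among $x_0,\ldots,x_r$. Note that $\beta^q\leq B$ for $j\leq2$.

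Put $X_i=\pm p^{x_i}$. Each power of $\beta$ in these fractions is a monomial in $X_0^2,\ldots,X_r^2$ with a positive integer coefficient. So the sum of the fractions is $Q_0(X)/P_0(X)$, where $Q_0$ has integer coefficients and $P_0$ is a product of values of $\Phi$ at such monomials. Writing each linear equation of the system with nonnegative coefficients on both sides and exponentiating it gives a binomial in the $X_i$. Let $\mathcal{C}$ be the set of these binomials.

Let $\Lambda>1$ be the product of the primes $\ell<q$ other than $p$. By the Chinese remainder theorem, there is an integral form $\mathcal{N}$ of degree $r+1$ in $r+1$ variables that reduces, modulo each $\ell\mid\Lambda$, to a norm form of $\mathbb{F}_{\ell^{r+1}}$. Then $|\mathcal{N}(Y)|_\ell=\max_i|Y_i|_\ell^{r+1}$ for rational $Y$. Let $d=\max(1,\deg Q_0)$ and $e=d\varphi(\Lambda)$, where $\varphi$ is Euler's function. Define
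\begin{equation*}
\Theta=\mathcal{N}(X_0^e-1,\ldots,X_r^e-1),\qquad P=\Lambda P_0,\qquad Q=\Lambda Q_0+\Theta P_0.
\end{equation*}
Thus $Q/P=Q_0/P_0+\Theta/\Lambda$. If the $X_i$ are nonnegative powers of $p$, then $\Lambda$ divides $\Theta(X)$. So (a) follows from Lemmas \ref{system} and \ref{fractions}.

To prove (b), let $\ell\mid\Lambda$ and put $\xi=\max(1,|X_0|_\ell,\ldots,|X_r|_\ell)$. Since $\ell<q$, the polynomial $\Phi$ has no root modulo $\ell$. Hence $|P_0(X)|_\ell\geq1$ and
\begin{equation*}
\Bigl|Q_0(X)/P_0(X)+\sum b_iX_i\Bigr|_\ell\leq\xi^d.
\end{equation*}
If some $|X_i|_\ell\neq1$, then $|\Theta(X)/\Lambda|_\ell=\ell\,\xi^{e(r+1)}>\xi^d\geq1$, which contradicts \eqref{integral}. So every $X_i$ is a unit at every $\ell\mid\Lambda$. Therefore $X_i=\pm p^{x_i}$ with $x_i\in\Z$. The $x_i$ satisfy the linear equations of the system, and $Q_0(X)/P_0(X)$ is integral at every prime $\lambda>q$.

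If such a prime $\lambda$ divides the denominator $\Phi(\beta^a)$ of the $j$th fraction, then the order of $p$ modulo $\lambda$ is exactly divisible by $q^{j+1}$, because $q\nmid a$. So at most one of the fractions can fail to be integral at $\lambda$, and since their sum is integral, none does. By Lemma \ref{fractions} we have a weak solution with $x_0=c$. Hence $c\in E$.
\end{proof}

\section{Sums of Boundedly Many Units}
\label{secsums}
Let $\Sigma_N$ be the set of sums of at most $N$ elements of $\Z_S^*$, including the empty sum, and let $h$ be the logarithmic height. We use the subspace theorem in the following form (see \cite[Ch.~7]{BG}).
\begin{theorem}[Schmidt, Schlickewei]
\label{subspace}
For each $v\in S$ let $L_{v,1},\ldots,L_{v,n}$ be independent linear forms over $\Q$ in $n$ variables, and let $\epsilon>0$. Then for all $y\in\Z_S^n$ outside finitely many proper subspaces of $\Q^n$,
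\begin{equation*}
\sum_{v\in S}\sum_{i=1}^n\log|L_{v,i}(y)|_v\geq-\epsilon h(y)-O(1).
\end{equation*}
\end{theorem}

We shall argue by contradiction with sequences of numbers, treating those of small height as constants. An ultrapower makes this precise, much as in the work of Fuchs, Mantova, and Zannier on fewnomials \cite{FMZ}.

Fix a nonprincipal ultrafilter on the positive integers. Limits and the words ``almost all $\nu$'' refer to it. Let ${}^*\Q$ be the field of sequences $a=(a_\nu)$ of rational numbers, two sequences being identified if they agree for almost all $\nu$. By a \emph{unit} of ${}^*\Q$ we mean a sequence of $S$-units.

A \emph{scale} is a sequence of positive real numbers $L_\nu$ with limit $\infty$. Given a scale, put
\begin{equation*}
\hh(a)=\lim\frac{h(a_\nu)}{L_\nu},\qquad K=\{a\mid\hh(a)=0\},\qquad K^+=\{a\mid\hh(a)<\infty\}.
\end{equation*}
Then $\Q\subset K\subset K^+$ are subfields of ${}^*\Q$. For $a\in K^+$ and $v\in S$, define
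\begin{equation*}
\deg_va=\lim\frac{\log|a_\nu|_v}{L_\nu}.
\end{equation*}
This is finite for $a\neq0$ and zero on $K^*$. It satisfies
\begin{equation*}
\deg_v(ab)=\deg_va+\deg_vb,\qquad \deg_v(a+b)\leq\max(\deg_va,\deg_vb),
\end{equation*}
also for $v=\infty$. For a sequence $a\in K^+$ of $S$-integers we have $\hh(a)=\sum_{v\in S}\max(0,\deg_va)$, and for a unit $u\in K^+$ we have $\sum_{v\in S}\deg_vu=0$. Let $\co\subset K^+$ be the $K$-algebra of those $a$ that become sequences of $S$-integers after multiplication by a nonzero sequence of integers belonging to $K$.

The next lemma is a form of the subspace theorem with moving targets of Ru and Vojta \cite{RV}. We include the short deduction, which uses the same device of Steinmetz.
\begin{lemma}
\label{moving}
Let $V\subset\co$ be a $K$-vector space of finite dimension, and for each $v\in S$ let $\cB_v$ be a basis of $V$. Then
\begin{equation}
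\label{ineq}
\sum_{v\in S}\sum_{x\in\cB_v}\deg_vx\geq0.
\end{equation}
\end{lemma}
\begin{proof}
We first prove the same statement for a $\Q$-vector space $V$ and $\Q$-bases. After multiplying by an element of $K^*$, we may choose a basis $y_1,\ldots,y_n$ of $V$ consisting of sequences of $S$-integers. The elements of $\cB_v$ are independent linear forms in the $y_i$. Since the $y_i$ are independent over $\Q$, the vector $(y_{1,\nu},\ldots,y_{n,\nu})$ avoids any given proper subspace of $\Q^n$ for almost all $\nu$. Its height is $O(L_\nu)$. Apply Theorem \ref{subspace}, divide by $L_\nu$, pass to the limit, and let $\epsilon\to0$.

Now let $V$ be a $K$-vector space with basis $x_1,\ldots,x_n$, and let $\sigma$ be the left side of \eqref{ineq}. Express all elements of the $\cB_v$ in this basis. Let $W_s\subset K$ be the $\Q$-span of the products of at most $s$ of the resulting coefficients, and let $w_s=\dim W_s$. For each $v$, the products of a basis of $W_s$ with the elements of $\cB_v$ are $\Q$-independent elements of $\bigoplus_iW_{s+1}x_i$. Complete them to a $\Q$-basis by $n(w_{s+1}-w_s)$ elements of the form $ax_i$ with $a\in K^*$. The first case gives
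\begin{equation*}
w_s\sigma+C(w_{s+1}-w_s)\geq0,\qquad C=n\,\#S\max_i\hh(x_i).
\end{equation*}
Since $w_s$ grows at most polynomially, $\liminf w_{s+1}/w_s=1$. Hence $\sigma\geq0$.
\end{proof}

In this language, Theorem \ref{EPS} and Evertse's lower bound for sums of units \cite{Ev} take the following form.
\begin{lemma}
\label{indep}
Let $\mu_1,\ldots,\mu_n$ be units.
\begin{enumerate}
\item If the $\mu_i$ lie in $K^+$ and are linearly independent over $K$, then $\deg_v\sum a_i\mu_i=\max_i\deg_v\mu_i$ for all $a_1,\ldots,a_n\in K^*$ and $v\in S$.
\item If no quotient $\mu_i/\mu_j$ with $i\neq j$ lies in $K$, then the $\mu_i$ are linearly independent over $K$. The same holds with $K^+$ in place of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma \ref{moving} to the span of the $\mu_i$. Use the basis $\mu_1,\ldots,\mu_n$ at every place, except that at $v$ one $\mu_i$ of largest $\deg_v$ is replaced by $\sum a_i\mu_i$. This gives $\deg_v\sum a_i\mu_i\geq\max\deg_v\mu_i$, and the opposite inequality is clear.

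For (b), take a relation with the fewest possible terms, and divide by one of its units. We may then write it as $1=a_2\mu_2+\cdots+a_n\mu_n$, with $a_i\neq0$ and $\mu_2,\ldots,\mu_n$ independent. Suppose first that the field in question is $K$ and that all $\mu_i$ lie in $K^+$. Then (a) gives $\deg_v\mu_i\leq0$ for all $v$ and $i$. So $\mu_i\in K$, a contradiction.

In the other cases, pass to the scale $L'_\nu=\max_ih(\mu_{i,\nu})$, with fields $K'\subset K'^+$. The $a_i$ lie in $K'$. The $\mu_i$ lie in $K'^+$, but not all in $K'$. Group the terms by their classes modulo $K'^*$. There are at least two groups, and by minimality no group has sum zero. This contradicts the case already proved, applied to the new scale.
\end{proof}

Given finitely many units, let $\Gamma$ be the group that they generate together with $-1$. The quotient $\Gamma/(\Gamma\cap K^*)$ is finitely generated and torsion-free. Choose $z_1,\ldots,z_r\in\Gamma$ lifting a basis. By Lemma \ref{indep}(b),
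\begin{equation*}
R=K[z_1^{\pm1},\ldots,z_r^{\pm1}]\subset{}^*\Q
\end{equation*}
is a Laurent polynomial ring. We call it the ring \emph{attached} to the given units. Each element of $\Gamma$ is a monomial times a unit lying in $K$, so a sum of at most $N$ elements of $\Gamma$ has at most $N$ terms in $R$. This lets us transfer Lemma \ref{hajos} to numbers in two ways.
\begin{lemma}
\label{kappa}
For all $m$ and $N$ there is a positive integer $\kappa$ such that, if $s_0,\ldots,s_m\in\Sigma_N$ and $\sum_j\kappa^js_j=0$, then all $s_j$ vanish.
\end{lemma}
\begin{proof}
Otherwise, choose a counterexample for $\kappa=(p^\nu-1)^N$ for each $\nu$. Use the scale $L_\nu=\nu$ and the ring attached to $w=(p^\nu)$ and the units in the $s_j$. Since $w\notin K$, the element $U=w-1$ has two terms. This contradicts Lemma \ref{hajos}.
\end{proof}
\begin{lemma}
\label{geom}
For every $N$ there is an $I$ such that, if $s,\sigma\in\Q^*$ and $s\sigma^i\in\Sigma_N$ for $0\leq i\leq I$, then $\sigma\in\Z_S^*$.
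\end{lemma}
\begin{proof}
Otherwise, choose a counterexample $s_\nu,\sigma_\nu$ for $I=\nu N$ for each $\nu$. After multiplying $\sigma_\nu$ by an $S$-unit, we may assume that its numerator and denominator have no prime factor in $S$. Put $\rho_\nu=\sigma_\nu^\nu$ and $L_\nu=h(\rho_\nu)\geq\nu\log2$.

Let $R$ be attached to the units in $s$, $s\rho$, and $s\rho^N$. Then $\rho=U/V$ with $U,V\in R$ coprime. From $sU^N=(s\rho^N)V^N$ we see that $V^N$ divides $s$ and $U^N$ divides $s\rho^N$. By Lemma \ref{hajos}, $U$ and $V$ have one term each. So $\rho$ is a unit times some $a\in K$. Then $h(\rho_\nu)\leq h(a_\nu)$ for almost all $\nu$, which contradicts $\hh(\rho)=1$.
\end{proof}

The next lemma says that an $S$-integer cannot be very close to a quotient of sums of units without being such a quotient. The choice of linear forms follows a method of Corvaja and Zannier \cite{CZ02}.
\begin{lemma}
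\label{roth}
Let $R$ be attached to units lying in $K^+$, and let $t\in\co$ with $t\notin\Frac R$. Then $\deg_v(t-y)\geq-\hh(t)$ for all $y\in\Frac R$ and $v\in S$.
\end{lemma}
\begin{proof}
Order the monomials by $\deg_v$, breaking ties lexicographically. Write $y=B/A$ with $A,B\in R$, where the largest monomial of $A$ is $1$. Then $\deg_vA\leq0$.

Let $M_n$ be the set of monomials with all exponents in $[-n,n]$. Let $M_n'$ be the set of $\mu\in M_n$ for which $\mu A$ and $\mu B$ lie in the span of $M_n$. Then $\#M_n'/\#M_n\to1$ as $n\to\infty$. Since $t\notin\Frac R$, the elements $\mu$ and $\mu t$, for $\mu\in M_n$, form a basis of a $K$-subspace of $\co$. Use this basis at every place other than $v$. At $v$, replace $\mu t$ by $\mu(At-B)$ for each $\mu\in M_n'$. The change is triangular for our order, so we still have a basis. Lemma \ref{moving} gives
\begin{equation*}
\#M_n\sum_{v'\in S}\deg_{v'}t+\#M_n'\,\bigl(\deg_v(t-y)-\deg_vt\bigr)\geq0.
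\end{equation*}
Letting $n\to\infty$, we obtain $\deg_v(t-y)\geq-\sum_{v'\neq v}\deg_{v'}t\geq-\hh(t)$.
\end{proof}

We can now combine several equations into one. A sum of squares would not serve, since it is not linear in the units.
\begin{theorem}
\label{sep}
For all $m$ and $N$ there exist $\psi_1,\ldots,\psi_m\in\Z[T]$ with the following property. If $t\in\Z_S$, $P_j,Q_j\in\Sigma_N$, and
\begin{equation}
\label{one}
\sum_{j=1}^m\psi_j(t)(tP_j-Q_j)=0,
\end{equation}
then $tP_j=Q_j$ for every $j$.
\end{theorem}
\begin{proof}
Put $N_1=2^{2Nm}N$. Take $\kappa$ from Lemma \ref{kappa}, and $D$ and $H_j$ from Lemma \ref{ff}, in both cases for $m$ and $N_1$. We claim that for some $\nu\geq1$ the polynomials
\begin{equation*}
\psi_j=\kappa^j(p^\nu-1)^{2Nj}H_j
\end{equation*}
have the property. If not, choose a counterexample for each $\nu$. We obtain $t,P_j,Q_j\in{}^*\Q$ satisfying \eqref{one}, with some $tP_j\neq Q_j$. Let $w=(p^\nu)$, and use the scale $L_\nu=\max(\nu,h(t_\nu))$. Then $t$, $w$, and the $\psi_j(t)$ lie in $K^+$.

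Sort the units in the $P_j$ and $Q_j$ by their classes modulo $(K^+)^*$. By Lemma \ref{indep}(b), the equation \eqref{one} holds for each class separately, and at least one class is still a counterexample. Keep only that class and divide by one of its members. We may thus assume that all the units lie in $K^+$. Let $R$ be attached to them and to $w$, and put
\begin{equation*}
A_j=(w-1)^{2Nj}P_j,\qquad B_j=(w-1)^{2Nj}Q_j.
\end{equation*}
These are sums of at most $N_1$ units. There are three cases.

Suppose that $t\in K$. Then $L_\nu=\nu$ for almost all $\nu$, so $w-1$ has two terms. The elements $\kappa^jH_j(t)(tP_j-Q_j)$ of $R$ have at most $2N$ terms, so they vanish by Lemma \ref{hajos}. Since $H_j$ has no rational root, this is a contradiction.

Suppose that $t\in(\Frac R)\setminus K$. Then Lemma \ref{ff}, applied to $\kappa^jA_j$ and $\kappa^jB_j$, gives a contradiction.

Suppose finally that $t\notin\Frac R$. Then $\hh(t)>0$, so $\delta=\deg_vt>0$ for some $v\in S$. Put $\theta_j(T)=(T^3/G_j(T))^D$ and
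\begin{equation*}
A(T)=\sum_j\kappa^jA_j\theta_j(T),\qquad B(T)=\sum_j\kappa^jB_j\theta_j(T).
\end{equation*}
Then \eqref{one} says that $tA(t)=B(t)$. We shall solve this equation by iteration, starting from $T=\infty$, where every $\theta_j$ equals $1$.

Let $a=\max_j\deg_vA_j$ and $b=\max_j\deg_vB_j$. The coefficient of a monomial in $A_j$ is a sum of at most $N_1$ units. By the choice of $\kappa$, every monomial that occurs in some $A_j$ therefore occurs in $A(\infty)=\sum\kappa^jA_j$. So Lemma \ref{indep}(a) gives $\deg_vA(\infty)=a$, and in the same way $\deg_vB(\infty)=b$.

Since $\theta_j(T)=(1-(4j-2)T^{-3})^{-D}$, every $y\in K^+$ with $\deg_vy=\delta$ satisfies
\begin{equation}
\label{theta}
\deg_v(\theta_j(y)-1)\leq-3\delta,\qquad \deg_v(\theta_j(y)-\theta_j(t))\leq\deg_v(y-t)-4\delta.
\end{equation}
Hence $\deg_vA(y)=a$ and $\deg_vB(y)=b$ for such $y$. Taking $y=t$ gives $b=a+\delta$. Both sides are finite, since the $A_j$ and $B_j$ are not all zero. For such $y$, and also for $y=\infty$, we have
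\begin{equation}
\label{contract}
\frac{B(y)}{A(y)}-t=\frac{1}{A(y)}\sum_j\kappa^j(B_j-tA_j)(\theta_j(y)-\theta_j(t)).
\end{equation}
Define $y_0=B(\infty)/A(\infty)$ and $y_{i+1}=B(y_i)/A(y_i)$. By \eqref{theta}, \eqref{contract}, and induction, $\deg_v(y_i-t)\leq-(3i+2)\delta$, and in particular $\deg_vy_i=\delta$. All $y_i$ lie in $\Frac R$, so for large $i$ this contradicts Lemma \ref{roth}.
\end{proof}

\section{Construction of the Families}
\label{secproof}
\begin{proof}[Proof of Theorem \ref{main}]
Take $P=\sum P_\alpha X^\alpha$, $Q=\sum Q_\alpha X^\alpha$, and $\mathcal{C}$ from Theorem \ref{div}. Allowing repetitions, write $P$ as a sum of $N_P$ monomials with coefficient $1$, and $Q$ as a sum of $N_Q$ monomials with coefficients $\epsilon_1,\ldots,\epsilon_{N_Q}\in\{\pm1\}$. Let $N=\max(N_P,N_Q)$. Take $\kappa$ from Lemma \ref{kappa} for $r+1$ and $2N^2$. Take $I\geq1$ from Lemma \ref{geom} for $N$, at least as large as the degrees of $P$, $Q$, and the members of $\mathcal{C}$.

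Let $\cA=\{0,\ldots,I\}^{r+1}$, and let $\mathbf{e}_0,\ldots,\mathbf{e}_r$ be the standard basis of $\Z^{r+1}$. Introduce the linear forms
\begin{align*}
s_\alpha&=u_{\alpha,1}+\cdots+u_{\alpha,N_P}, &&\alpha\in\cA\cup\textstyle\bigcup_j(\cA+\mathbf{e}_j),\\
s'_\alpha&=\epsilon_1u'_{\alpha,1}+\cdots+\epsilon_{N_Q}u'_{\alpha,N_Q}, &&\alpha\in\cA,
\end{align*}
in distinct unknowns, which we also list as $u_1,\ldots,u_n$. Consider the equations
\begin{align}
ts_\alpha&=s'_\alpha+\sum_{j=0}^r\kappa^{j+1}s_{\alpha+\mathbf{e}_j} &&\text{for }\alpha\in\cA,\label{r1}\\
\sum_\alpha P_\alpha s'_\alpha&=\sum_\alpha Q_\alpha s_\alpha,\label{r2}\\
\sum_\alpha C_\alpha s_\alpha&=0 &&\text{for }\textstyle\sum C_\alpha X^\alpha\in\mathcal{C}\cup\{X_0-p^c\}.\label{r3}
\end{align}
Write them as $tY_j(u)=Z_j(u)$, $1\leq j\leq m$, where $Y_j$ and $Z_j$ are integral linear forms and $Y_j=0$ for \eqref{r2} and \eqref{r3}. Since $p^c$ is an $S$-unit, the values of $Y_j$ and $Z_j$ at $S$-units lie in $\Sigma_{N'}$ for some $N'$ independent of $c$. Take $\psi_1,\ldots,\psi_m$ from Theorem \ref{sep} for $m$ and $N'$, and define the $f_i$ by
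\begin{equation*}
\sum_{i=1}^nf_i(T)u_i=\sum_{j=1}^m\psi_j(T)\bigl(TY_j(u)-Z_j(u)\bigr).
\end{equation*}
Then $f_i=g_i+p^cg_i'$, with $g_i,g_i'\in\Z[T]$ independent of $c$. For $t\in\Z_S$ and $u_i\in\Z_S^*$, the equation \eqref{family} is equivalent to \eqref{r1}--\eqref{r3}.

Suppose that $c\in E$, and let $X$ be as in Theorem \ref{div}(a). Choose the $u_i$ to be monomials in $X$ such that $s_\alpha=X^\alpha P(X)$ and $s'_\alpha=X^\alpha Q(X)$. Then \eqref{r1}--\eqref{r3} hold with the integer
\begin{equation}
\label{t}
t=\frac{Q(X)}{P(X)}+\sum_{j=0}^r\kappa^{j+1}X_j.
\end{equation}
The solution is isolated, because $s_0\neq0$ and so \eqref{r1} fails for $t+1$. If two such points $X$ and $X'$ give the same $t$, then
\begin{equation*}
Q(X)P(X')-Q(X')P(X)+\sum_{j=0}^r\kappa^{j+1}P(X)P(X')(X_j-X_j')=0.
\end{equation*}
The coefficients of the powers of $\kappa$ lie in $\Sigma_{2N^2}$, so $X=X'$. Thus infinitely many $t$ occur, which proves (a).

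For (b), consider a solution with $t\in\Z[1/p]$ and $u_i\in\Z_S^*$ that is isolated or has all $u_i>0$. We must show that $c\in E$. If $s_\alpha=0$ for all $\alpha\in\cA$, then the $u_i$ are not all positive, and \eqref{r1}--\eqref{r3} hold for every $t$, so the solution is not isolated. Hence $s_\gamma\neq0$ for some $\gamma\in\cA$. Eliminating $t$ between the equations \eqref{r1} for $\alpha$ and $\gamma$ gives
\begin{equation*}
(s'_\alpha s_\gamma-s'_\gamma s_\alpha)+\sum_{j=0}^r\kappa^{j+1}(s_{\alpha+\mathbf{e}_j}s_\gamma-s_{\gamma+\mathbf{e}_j}s_\alpha)=0.
\end{equation*}
Each bracket lies in $\Sigma_{2N^2}$ and therefore vanishes. With $\tau=s'_\gamma/s_\gamma$ and $X_j=s_{\gamma+\mathbf{e}_j}/s_\gamma$, we obtain
\begin{equation*}
s'_\alpha=\tau s_\alpha,\qquad s_{\alpha+\mathbf{e}_j}=X_js_\alpha\qquad(\alpha\in\cA).
\end{equation*}
So $s_\alpha=X^\alpha s_0$ on $\cA$, and $s_0\neq0$. In particular $s_0X_j^i\in\Sigma_N$ for $0\leq i\leq I$, and Lemma \ref{geom} shows that $X_j\in\Z_S^*\cup\{0\}$. Now \eqref{r3} says that $X\in V_c$, and \eqref{r2} says that $\tau=Q(X)/P(X)$. The equation \eqref{r1} for $\alpha=0$ then becomes \eqref{t}. Since $t\in\Z[1/p]$, Theorem \ref{div}(b) gives $c\in E$.
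\end{proof}

Taking for $E$ a set that is recursively enumerable but not recursive, we obtain
\begin{corollary}
\label{cor}
Let $S$ be a finite set of places of $\Q$ containing $\infty$ and a prime $p$, and let $t$ range over either $\Z$ or $\Z[1/p]$. There exist $n$ and $d$ such that no algorithm decides any one of the following questions about \eqref{family}, given $f_1,\ldots,f_n\in\Z[T]$ of degree at most $d$.
\begin{enumerate}
\item Is there a solution in positive $S$-units?
\item Is there an isolated solution in $S$-units?
\item Do infinitely many $t$ occur in isolated solutions?
\end{enumerate}
Moreover, no computable function of $f_1,\ldots,f_n$ bounds the height of the smallest isolated solution whenever one exists.
\end{corollary}
\begin{proof}
The polynomials $g_i$ and $g_i'$ are fixed, so the $f_i$ in Theorem \ref{main} are computable from $c$. Each question has a positive answer exactly when $c\in E$. A computable height bound would decide (b) by a finite search.
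\end{proof}
Theorem \ref{two} is part (a) for $S=\{\infty,2\}$ and $t\in\Z$. For $S=\{\infty,p\}$ and $t\in\Z[1/p]$, parts (b) and (c) concern \eqref{family} exactly as stated, with $t$ an arbitrary $S$-integer and the $u_i$ arbitrary $S$-units.

\begin{remark}
The number of terms in our families is very large, and the result says nothing about the case $n=3$ of \cite{Le}. Also, when $S$ contains several primes, we have not treated the problem in which $t$ ranges over all of $\Z_S$. Section \ref{secsums} applies in that generality, but the proof of Theorem \ref{div}(b) uses the integrality of $t$ at the primes of $S$ other than $p$.
\end{remark}

\end{document}
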